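\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\def\B{\mathbb{B}}
\def\M{\mathbb{M}}
\def\P{\mathbb{P}}
\newcommand{\up}{{\scriptstyle\nearrow}}
\newcommand{\dw}{{\scriptstyle\searrow}}
\newcommand{\trap}[1]{\langle #1\rangle}

\title{Minimality of the Most Permissive Semantics\\ for Threshold and Hill Refinements of Boolean Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Chatain, Haar, Kol\v{c}\'ak and Paulev\'e \cite{CHKP} proved that the most permissive semantics of Boolean networks (BNs) is minimal: each of its trajectories occurs in some multivalued refinement. Their refinement is built for one trajectory, may contain influences that the BN does not have, and is not an ODE. This leaves open whether most permissive predictions are realized by models of the kind used in practice.

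This paper gives a positive answer for attractors. In a BN of dimension $n$, every attractor, and more generally every trap space, that the most permissive semantics reaches from a configuration is also reached:
\begin{itemize}
\item by a three-level network obtained by putting one threshold on each influence of the BN, in at most $2n$ fully asynchronous steps;
\item in the limit, by the standard Hill-function ODE of the BN, for an open set of parameters. The rates may be prescribed arbitrarily. If the BN is locally monotonic, one may instead prescribe arbitrary Hill exponents greater than $1$, for instance $2$.
\end{itemize}
The number of levels and the bound on the exponents are optimal, and without local monotonicity no bounded range of exponents suffices.

We also treat arbitrary trajectories. A single four-level refinement reproduces all of them while respecting the signed influences between distinct components, but it may add negative self-influences. If these are forbidden, minimality fails for individual target configurations, and deciding whether some refinement reaches the target is PSPACE-hard.

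Thus, for refinements that respect the influences of the BN, the most permissive semantics is exact on attractors, whereas no polynomial-time semantics is exact on configurations unless P${}={}$PSPACE.
\end{abstract}

\section{Boolean networks}

We write $\B=\{0,1\}$ and $[n]=\{1,\dots,n\}$. For two vectors $u,v$, we put $\Delta(u,v)=\{i\mid u_i\neq v_i\}$. The words \emph{increasing} and \emph{decreasing} are meant in the weak sense.

\begin{definition}[Boolean network]
A \emph{Boolean network} (BN) of dimension $n$ is a map $f=(f_1,\dots,f_n)$ from $\B^n$ to itself. It is \emph{locally monotonic} if, for all $i,j$, the function $f_i$ is increasing in its $j$th argument or decreasing in it.
\end{definition}

\begin{definition}[Trap space]
A \emph{hypercube} is a vector $T\in\{0,1,*\}^n$. Component $i$ is \emph{free} in $T$ if $T_i=*$, and \emph{fixed} otherwise. We identify $T$ with the set of configurations in $\B^n$ that agree with it on its fixed components. It is a \emph{trap space} of $f$ if $f(T)\subseteq T$. The smallest trap space containing $x\in\B^n$ is written $\trap x$.
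\end{definition}

\section{Most Permissive Boolean Networks}

\subsection{Definitions}

We recall the semantics of \cite{CHKP,PKCH}. Let $\P=\{0,\up,\dw,1\}$, where $\up$ and $\dw$ are the \emph{dynamic} states. For $x\in\P^n$, let $\gamma(x)$ be the set of $z\in\B^n$ such that $z_i=x_i$ whenever $x_i\in\B$.

\begin{definition}[Most permissive semantics]
A transition from $x\in\P^n$ changes one component $i$ in one of the following ways:
\begin{itemize}
\item from $0$ or $\dw$ to $\up$, provided that $f_i(z)=1$ for some $z\in\gamma(x)$;
\item from $1$ or $\up$ to $\dw$, provided that $f_i(z)=0$ for some $z\in\gamma(x)$;
\item from $\up$ to $1$, or from $\dw$ to $0$.
\end{itemize}
For $x\in\B^n$, the set of Boolean configurations reachable from $x$ is written $\rho(x)$. A trap space is \emph{MP-reachable} from $x$ if it meets $\rho(x)$.
\end{definition}

The attractors of this semantics are the minimal trap spaces \cite[Proposition~5]{CHKP}. Statements on trap spaces therefore cover all attractors, including the fixed points. The next lemma is essentially contained in \cite{CHKP,NRT}.

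\begin{lemma}\label{lem:order}
Let $x\in\B^n$. The free components of $\trap x$ can be ordered so that each of them, say $i$, has a configuration $z^i$ with $f_i(z^i)\neq x_i$ that differs from $x$ only on free components preceding $i$. Moreover, a trap space is MP-reachable from $x$ if and only if it meets $\trap x$.
\end{lemma}
\begin{proof}
Start from the hypercube $\{x\}$. While the current hypercube is not a trap space, it has a fixed component $i$ and a configuration $z^i$ with $f_i(z^i)\neq x_i$; make $i$ free. Every trap space containing $x$ contains all these hypercubes, so the process ends with $\trap x$ and gives the order.

Along a trajectory from $x$, none of the fixed components of $\trap x$ can be the first of them to change. Hence $\rho(x)\subseteq\trap x$. Conversely, let $T$ be a trap space and $y\in T\cap\trap x$. Put the free components of $\trap x$ in dynamic states, in the above order. Each of them can then be directed towards $f_i(y)$, after which all can become Boolean. This reaches $f(y)\in T$. \qed
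\end{proof}

\subsection{Relation with quantitative refinements}

Let $\M=\{0,\dots,m\}$ with $m\geq1$. A \emph{multivalued network} is a map $F:\M^n\to\{-1,0,1\}^n$. It has an \emph{asynchronous} step from $u\in\M^n$ to $v\in\M^n\setminus\{u\}$ if $v_i=u_i+F_i(u)$ for all $i\in\Delta(u,v)$. The step is \emph{fully asynchronous} if $|\Delta(u,v)|=1$. Trajectories are asynchronous unless stated otherwise. Let $\beta(u)$ be the set of $z\in\B^n$ such that $z_i=0$ if $u_i=0$, and $z_i=1$ if $u_i=m$. As in \cite{CHKP}, $F$ is a \emph{refinement} of $f$ if
\[
F_i(u)=1\Rightarrow\exists z\in\beta(u):f_i(z)=1,\qquad
F_i(u)=-1\Rightarrow\exists z\in\beta(u):f_i(z)=0\enspace.
\]
This allows $F_i$ to depend on components that $f_i$ ignores, and allows an activator to act as an inhibitor. We consider three smaller classes.

\begin{definition}[Sign-preserving, monotone and threshold refinements]
A refinement $F$ of $f$ is
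\begin{itemize}
\item \emph{sign-preserving} if, for all $j\neq i$, whenever $f_i$ is increasing (resp.\ decreasing) in its $j$th argument, so is $F_i$;
\item \emph{monotone} if it is sign-preserving and adds no negative self-influence: whenever $f_i$ is increasing in its $i$th argument, adding $1$ to $u_i$ never changes $F_i(u)$ from $1$ to $-1$;
\item a \emph{threshold refinement} if there are $\theta_{ij}\in\{1,\dots,m\}$ such that $F_i(u)=2f_i(z)-1$, where $z_j=1\Leftrightarrow u_j\geq\theta_{ij}$. We then say that $i$ \emph{reads} $z$ in $u$.
\end{itemize}
We say that $F$ \emph{reaches} a trap space $T$ from $x\in\B^n$ if it has a trajectory from $mx$ to some $u$ such that $u_i=mT_i$ for every component $i$ fixed in $T$.
\end{definition}

Threshold refinements are monotone. So is any refinement $F_i(u)=\operatorname{sign}(g_i(u)-u_i)$ whose target levels $g_i$ have only signed influences of $f_i$. The threshold refinement with $m=1$ is the usual asynchronous dynamics of $f$.

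For ODEs we use the normalized HillCube models of Wittmann et al.\ \cite{Wittmann}. For $v\in[0,1]^n$, let $\tilde f_i(v)$ be the expectation of $f_i(z)$ when the bits $z_j$ are independent with means $v_j$. This is the multilinear extension of $f_i$.

\begin{definition}[Hill refinement]
Given \emph{thresholds} $\theta_{ij}>0$, \emph{exponents} $k_{ij}\geq1$ and \emph{rates} $d_i>0$, the \emph{Hill refinement} of $f$ is the following system on $[0,1]^n$:
\begin{equation}\label{eq:ode}
\dot X_i=d_i\,(p_i-X_i),\qquad
p_i=\tilde f_i\big(h_{i1}(X_1),\dots,h_{in}(X_n)\big),\qquad
h_{ij}(v)=\frac{(1+\theta_{ij}^{k_{ij}})\,v^{k_{ij}}}{\theta_{ij}^{k_{ij}}+v^{k_{ij}}}\enspace.
\end{equation}
It \emph{converges to $T$ from $x$} if the solution with $X(0)=x$ satisfies $X_i(t)\to T_i$ as $t\to\infty$, for every component $i$ fixed in $T$.
\end{definition}

Each function $h=h_{ij}$ increases from $h(0)=0$ to $h(1)=1$, and, dropping the indices,
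\begin{equation}\label{eq:hill}
v^k\leq h(v)\leq(1+\theta^k)(v/\theta)^k,\qquad
1-h(v)=\frac{\theta^k(1-v^k)}{\theta^k+v^k}\leq k(1-v)\min\{1,(\theta/v)^k\}\enspace.
\end{equation}
If $f_i$ equals $b$ on all configurations that agree with $w$ on a set $J$ of components, then the definition of $\tilde f_i$ gives
\begin{equation}\label{eq:multi}
|\tilde f_i(v)-b|\ \leq\ 1-\prod_{j\in J}\big(1-|v_j-w_j|\big)\ \leq\ \sum_{j\in J}|v_j-w_j|\enspace.
\end{equation}

Our main result is the following equivalence. It is a consequence of Lemma~\ref{lem:complete} and of the more precise Theorems~\ref{thm:threshold}, \ref{thm:rates} and~\ref{thm:exponents}.

\begin{theorem}\label{thm:main}
For any BN $f$, configuration $x$ and trap space $T$, the following are equivalent:
\begin{enumerate}
\item $T$ is MP-reachable from $x$;
\item some multivalued refinement reaches $T$ from $x$;
\item some threshold refinement with $m=2$ reaches $T$ from $x$ by fully asynchronous steps;
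\item some Hill refinement converges to $T$ from $x$.
\end{enumerate}
In 4, the rates can be prescribed arbitrarily. If $f$ is locally monotonic, arbitrary exponents $k_{ij}>1$ can be prescribed instead.
\end{theorem}

\subsubsection{Completeness}
By \cite[Theorem~1]{CHKP}, if a refinement has a trajectory from $mx$ to $my$, with $x,y\in\B^n$, then $y\in\rho(x)$. For trap spaces we need only the following observation.

\begin{lemma}\label{lem:complete}
In a multivalued refinement started at $mx$, or a Hill refinement started at $x$, the fixed components of $\trap x$ never move. Hence, if the refinement reaches or converges to $T$, then $T$ is MP-reachable from $x$.
\end{lemma}
\begin{proof}
In the multivalued case, $\beta(u)\subseteq\trap x$ as long as these components have not moved, so none of them can move. In the Hill case, \eqref{eq:multi} shows that their derivatives vanish on the face of $[0,1]^n$ spanned by $\trap x$, so this face is invariant. In both cases $T$ meets $\trap x$, and Lemma~\ref{lem:order} applies. \qed
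\end{proof}

To prove the converse implications, we may therefore restrict $f$ and $T$ to $\trap x$. This preserves local monotonicity, and the parameters involving discarded components are irrelevant. After numbering the components as in Lemma~\ref{lem:order}, we have configurations $z^i$, independent of $T$, such that
\begin{equation}\label{eq:normal}
f_i(z^i)=1-x_i\qquad\text{and}\qquad z^i_j=x_j\ \text{ for all }j\geq i\qquad(i\in[n])\enspace.
\end{equation}
We assume \eqref{eq:normal} in the proofs of Theorems~\ref{thm:threshold}--\ref{thm:exponents}. There, ``fixed'' and ``free'' refer to $T$, and we split the fixed components into the \emph{crossing} and the \emph{returning} ones:
\[
C=\{i\mid T_i=1-x_i\},\qquad R=\{i\mid T_i=x_i\}\enspace.
\]

\subsubsection{Minimality for threshold refinements}
Each component $i$ has to read $z^i$ in order to start moving, and later a configuration of $T$ in order to settle. Theorem~\ref{thm:threshold} shows that one threshold per influence allows both. Proposition~\ref{pro:levels} shows that it is optimal.

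\begin{theorem}\label{thm:threshold}
Let $f$ be a BN of dimension $n$ and let $x\in\B^n$.
\begin{enumerate}
\item Each trap space that is MP-reachable from $x$ is reached from $x$ by a threshold refinement with $m=2$, in at most $2n$ fully asynchronous steps.
\item A single threshold refinement with $m=2$ reaches all these trap spaces by asynchronous steps.
\item A single threshold refinement with $m=3$ reaches all of them by fully asynchronous steps.
\end{enumerate}
\end{theorem}
\begin{proof}
Negating component $j$ replaces $u_j$ by $m-u_j$ and $\theta_{ij}$ by $m+1-\theta_{ij}$, so we may assume $x=0$. In all three constructions, for $j<i$ we have $\theta_{ij}=1$ if and only if $z^i_j=1$. We begin by raising the components $1,\dots,n$ to level $1$, in this order. This is possible because $i$ reads $z^i$ at its turn. We then use the fact that a fixed component $i$ that reads a configuration of $T$ can move towards $mT_i$.

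1. For $j<i$ let $\theta_{ij}=2-z^i_j$. For $j\geq i$ let $\theta_{ij}=1$ if $j\in C$, and $\theta_{ij}=2$ otherwise. Move the fixed components $i$ to $2T_i$ in increasing order. At the turn of $i$, every fixed $j<i$ is at level $2T_j$ and every fixed $j\geq i$ is at level $1$. Both are read as $T_j$, so the move is possible.

2. Let $\theta_{ij}=2-z^i_j$ for all $i,j$. When all levels are $1$, every $i$ reads $z^i$, so the components of $C$ can move to level $2$ in one step. Then lower the components $i\in R$ to $0$ in increasing order. Each of them reads a configuration of $T$, since $\theta_{ij}=2$ for $j\geq i$.

3. Let $\theta_{ij}=3-2z^i_j$ for $j<i$, and $\theta_{ij}=2$ for $j\geq i$. Raise the components $i\in C$ to level $2$ in increasing order; each still reads $z^i$ at its turn. Then move the fixed components $i$ to $3T_i$ in increasing order. At the turn of $i$, a fixed component $j$ is at level $3T_j$ if $j<i$ and at level $1+T_j$ otherwise, so it is read as $T_j$. \qed
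\end{proof}

\begin{proposition}\label{pro:levels}
None of the values of $m$ in Theorem~\ref{thm:threshold} can be lowered. For no value of $m$ can the thresholds be chosen independently of $x$, even when $f$ is locally monotonic and $T$ is a given fixed point.
\end{proposition}
\begin{proof}
Consider the BN with components $a,r,s,r',s'$ and
\[
f_a=0,\quad f_r=x_a\wedge\neg x_s,\quad f_s=x_a\wedge\neg x_r,\quad f_{r'}=x_{r'}\vee x_r,\quad f_{s'}=x_{s'}\vee x_s\enspace.
\]
By Lemma~\ref{lem:order}, the fixed point $00011$ is MP-reachable from both $11010$ and $10101$. Suppose that a threshold refinement reaches it from $11010$. Then $s'$ must leave $0$, and hence so must $s$. At the first move of $s$ we have $u_a\geq\theta_{sa}$ and $u_r<m$. So $r$ decreased earlier, while $u_s=0$, and this required $u_a<\theta_{ra}$. Since $u_a$ never increases, $\theta_{sa}<\theta_{ra}$. In particular $m\geq2$. By symmetry, reaching the same fixed point from $10101$ requires $\theta_{ra}<\theta_{sa}$.

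Now take $f_r=x_r\vee(x_a\wedge\neg x_s)$ and $f_s=x_s\vee(x_a\wedge\neg x_r)$ instead. The fixed points $00011$ and $01111$ are both MP-reachable from $10000$. Component $r$ never decreases once it has reached $\theta_{rr}$, and likewise for $s$. Reaching $00011$ thus requires $\theta_{r'r}<\theta_{rr}$ and $\theta_{s's}<\theta_{ss}$. On a fully asynchronous trajectory to $01111$, we may assume by symmetry that $r$ reaches $\theta_{rr}$ before $s$ reaches $\theta_{ss}$. The latter step requires $u_r<\theta_{sr}$. Hence $\theta_{r'r}<\theta_{rr}<\theta_{sr}$, and $m\geq3$. \qed
\end{proof}

\subsubsection{Minimality for Hill refinements}
An ODE has a single solution from $x$, and its components cannot wait for their turn. Theorem~\ref{thm:rates} obtains the required order of events from steep thresholds. Theorem~\ref{thm:exponents} obtains it from a separation of scales, with no steepness. Proposition~\ref{pro:exponents} shows that both hypotheses of Theorem~\ref{thm:exponents} are needed.

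For a fixed component $i$ we write $e_i=|X_i-T_i|$. Both constructions rely on the following criterion.

\begin{lemma}\label{lem:trap}
Let $A$ be a set of fixed components with positive rates, let $\lambda_i>0$ for $i\in A$, and let $q<1$. Put $V=\max_{i\in A}e_i/\lambda_i$. Suppose that along a solution, $|p_i-T_i|\leq q\lambda_iV$ for all $i\in A$ whenever $V\leq1$. If $V<1$ at some time, then $e_i\to0$ for all $i\in A$.
\end{lemma}
\begin{proof}
We have $\dot e_i=d_i(|p_i-T_i|-e_i)$. Applying this to the indices that attain the maximum, the right derivative of $V$ is at most $-(1-q)(\min_{i\in A}d_i)V$ whenever $V\leq1$. \qed
\end{proof}

\begin{theorem}\label{thm:rates}
Let $T$ be a trap space of a BN $f$ that is MP-reachable from $x$. For any rates, there is a non-empty open set of thresholds and exponents for which the Hill refinement converges to $T$ from $x$.
\end{theorem}
\begin{proof}
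For $i\in C$, take $\theta_{ii}=1$ and $k_{ii}=1+x_i$. Call all other pairs $(i,j)$ \emph{steep}, and give them a common large exponent $k$. For every $j$ with $x_j=1$, negate component $j$: replace $X_j$ by $1-X_j$, $h_{ij}(v)$ by $1-h_{ij}(1-v)$, and each steep threshold $\theta_{ij}$ by $1-\theta_{ij}$. In these coordinates $x=0$, and $T$ is $1$ on $C$ and $0$ on $R$. Two facts hold.
\begin{itemize}
\item[(a)] Let $(i,j)$ be steep with $\theta_{ij}\in(0,1)$, and let $b\in\B$. On any closed subinterval of $[0,1]$ that contains $b$ but not $\theta_{ij}$, we have $|h_{ij}(v)-b|\leq o(1)\,|v-b|$ uniformly as $k\to\infty$. This follows from \eqref{eq:hill}.
\item[(b)] For $i\in C$, the ratio $(1-h_{ii}(v))/(1-v)$ equals $1/(1+v)$ or $2(1-v)/(1+(1-v)^2)$. Both expressions are continuous and less than $1$ on $(0,1]$. In particular $h_{ii}(v)>v$ on $(0,1)$.
\end{itemize}

\emph{The limit trajectory.}
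We identify sets of components with their indicator vectors. By \eqref{eq:normal} there is an inclusion-minimal $Z_i\subseteq\{1,\dots,i-1\}$ with $f_i(Z_i)=1$. Put $Y_i=(Z_i\setminus R)\cup C$, which is a configuration of $T$. Choose $L>n$ such that $e^{-d_jL}<1-e^{-d_j}$ for all $j$. Let $\tau=(n+1)L$. Let $s_i=iL$ if $i$ is fixed, and $s_i=(n+2)L$ if $i$ is free.

By induction on $i$, we define a time $t_i\leq i-1$ and a function $\xi_i$ on $[0,\infty)$. For $j\in Z_i$, put
\[
\theta_{ij}=\xi_j(s_i)\ \text{ if }j\in R,\qquad\theta_{ij}=\xi_j(t_j+1)\ \text{ otherwise}.
\]
Let $t_i$ be the first time by which every $\xi_j$ with $j\in Z_i$ has reached $\theta_{ij}$, with $t_i=0$ if $Z_i=\emptyset$. Let $\xi_i=0$ on $[0,t_i]$, and $\dot\xi_i=d_i(\pi_i-\xi_i)$ afterwards, where $g=h_{ii}(\xi_i)$ and $\pi_i$ is given by
\[
\begin{array}{l|c|c}
 & t_i<t<s_i & t>s_i\\\hline
i\text{ free}\ \ & 1 & 1\\
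i\in R & 1 & 0\\
i\in C & \ 1-g+g\,f_i(Z_i\cup\{i\})\ & \ g+(1-g)\,f_i(Y_i\setminus\{i\})
\end{array}
\]
After $t_i$, the function $\xi_i$ lies in $(0,1)$ and is strictly increasing, except that for $i\in R$ it decays exponentially after $s_i$. For $i\in C$, the increase holds before $s_i$ because $\xi_i$ solves an autonomous scalar equation with positive initial velocity, and after $s_i$ by (b). For $j\in Z_i\cap R$ we have $s_i\geq s_j+L$, so
\[
\theta_{ij}\leq e^{-d_jL}<1-e^{-d_j}=\xi_j(t_j+1)\enspace.
\]
Thus every $j\in Z_i$ reaches $\theta_{ij}$ by time $t_j+1$, and indeed $t_i\leq i-1$.

It remains to define the steep thresholds with $j\notin Z_i$. If $j\in C$, put $\theta_{ij}=\xi_j(s_i)$. Otherwise take $\theta_{ij}$ strictly between $\max_{[0,\tau]}\xi_j$ and $1$.

For $t\leq\tau$, consider the set of $j$ such that $(i,j)$ is steep and $\xi_j(t)>\theta_{ij}$. It is a proper subset of $Z_i$ before $t_i$, it equals $Z_i$ between $t_i$ and $s_i$, and it equals $Y_i\setminus\{i\}$ after $s_i$. Recall that $Z_i$ is minimal and that $f_i(Y_i)=T_i$ for fixed $i$. It follows that $\xi$ solves on $[0,\tau]$ the system \eqref{eq:ode} with every steep $h_{ij}$ replaced by the step function at $\theta_{ij}$.

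\emph{Passing to the limit.}
We claim that $X\to\xi$ uniformly on $[0,\tau]$ as $k\to\infty$. The solutions are uniformly Lipschitz, so it suffices to show that every subsequential limit $\zeta$ equals $\xi$. Suppose that $\zeta=\xi$ on $[0,t]$, where $t<\tau$. Call a steep pair $(i,j)$ \emph{critical} if $\xi_j(t)=\theta_{ij}$. If $t<L$, every critical pair has $j<i$. If $t\geq L$, every critical pair has $s_i=t$ and $j\neq i$, and $s_i=t$ holds for at most one $i$. In both cases we can order the components so that $j$ precedes $i$ for each critical pair $(i,j)$.

Take an interval $[t,t']$ on which neither $\xi_j$ nor $\zeta_j$ meets the threshold of a non-critical steep pair $(i,j)$. We show that $\zeta_i=\xi_i$ on it, by induction along this order. For a critical pair $(i,j)$ we already have $\zeta_j=\xi_j$, and this function equals $\theta_{ij}$ at finitely many times. Hence, for every steep pair $(i,j)$, $h_{ij}(X_j)$ converges almost everywhere to the step function evaluated at $\xi_j$. By dominated convergence, $\zeta_i$ and $\xi_i$ solve the same scalar integral equation. It is Lipschitz in the unknown, so $\zeta_i=\xi_i$. This proves the claim.

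\emph{Convergence to $T$.}
For every steep pair $(i,j)$ of fixed components, $\xi_j(\tau)$ lies strictly on the same side of $\theta_{ij}$ as $T_j$. For each fixed $j$, choose $\lambda_j$ with $|\xi_j(\tau)-T_j|<\lambda_j<1$ such that all these thresholds $\theta_{ij}$ are at distance more than $\lambda_j$ from $T_j$. Let $A=C\cup R$. By \eqref{eq:multi}, (a) and (b), there is $q_0<1$, independent of $k$, such that
\[
|p_i-T_i|\leq q_0e_i+o(1)\sum_{j\in A}e_j\qquad\text{for }i\in A,\text{ whenever }V\leq1\enspace.
\]
For large $k$, the bound required by Lemma~\ref{lem:trap} therefore holds, and $V(\tau)<1$. Both conditions persist under small changes of the parameters, with a slightly larger $q<1$. \qed
\end{proof}

\begin{theorem}\label{thm:exponents}
Let $T$ be a trap space of a locally monotonic BN $f$ that is MP-reachable from $x$. For any exponents $k_{ij}>1$, there is a non-empty open set of thresholds and rates for which the Hill refinement converges to $T$ from $x$.
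\end{theorem}
\begin{proof}
We start from a degenerate system, in which some rates and thresholds are $0$, and make them positive one at a time. No component is negated in this proof. Let $\kappa=\max k_{ij}$, $M=2n\kappa$ and $\theta_0=M^{-n-1}/2$.

\emph{The parameters.}
For $i\notin C$ let $w^i=z^i$. For $i\in C$, local monotonicity gives $w^i\in\B^n$ such that setting an argument $j$ to $w^i_j$ never changes $f_i$ from $T_i$ to $1-T_i$. Define
\[
S_i=\{j\mid w^i_j=z^i_j\},\qquad
J_i=\begin{cases}\{j\in C\cup R\mid w^i_j=T_j\}&\text{if }i\in C,\\ C\cup R&\text{if }i\in R.\end{cases}
\]
Then $f_i=1-x_i$ on all configurations that agree with $z^i$ on $S_i$. For fixed $i$, we also have $f_i=T_i$ on all configurations that agree with $T$ on $J_i$. By \eqref{eq:multi},
\begin{align}
|p_i-x_i|&\geq\prod_{l\in S_i}\big(1-|h_{il}(X_l)-z^i_l|\big),\label{eq:open}\\
|p_i-T_i|&\leq\sum_{l\in J_i}\eta_{il},\qquad\text{where }\eta_{il}=|h_{il}(X_l)-T_l|\enspace.\label{eq:close}
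\end{align}
Set $\theta_{ij}=1$ if $w^i_j=0$, and $\theta_{ij}=\varepsilon_j$ if $w^i_j=1$, where $0\leq\varepsilon_j<\theta_0$. A threshold $\theta_{ij}=0$ means that $h_{ij}$ is the constant $1$. We also allow $d_j=0$, but only if $x_j=0$ and $\varepsilon_j=0$. Each of these systems is Lipschitz on $[0,1]^n$ and satisfies \eqref{eq:open} and \eqref{eq:close}.

\emph{Continuity.}
On bounded time intervals, the solution from $x$ depends continuously on the rates. We show that it is also continuous as $\varepsilon_j\to0$, provided that $d_j>0$. Let $\zeta$ be a locally uniform subsequential limit of the solutions. We have
\begin{equation}\label{eq:integral}
|X_i(t)-x_i|=\int_0^t d_i\,e^{-d_i(t-s)}\,|p_i(s)-x_i|\,ds\enspace,
\end{equation}
so $|\zeta_i(t)-x_i|<1$ for all $i$ and $t$.

We prove by induction on $i$ that $\zeta_i(t)\neq x_i$ for all $t>0$ if $d_i>0$. Consider the factor of \eqref{eq:open} indexed by $l\in S_i$, at a time $t>0$. If $d_l=0$, it equals $1$. If $d_l>0$, then $\zeta_l(t)\neq1-z^i_l$, because either $z^i_l=x_l$, or $l<i$ and the induction hypothesis applies. The factor is at least $X_l^\kappa$ if $z^i_l=1$. It equals $1-h_{il}(X_l)$, with $\theta_{il}=1$, if $z^i_l=0$. In all cases its lower limit is positive, and Fatou's lemma applied to \eqref{eq:integral} completes the induction.

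In particular $\zeta_j(t)>0$ for $t>0$. By \eqref{eq:hill}, $h_{ij}(X_j(t))\to1$ whenever $w^i_j=1$. By dominated convergence, $\zeta$ is the solution of the system with $\varepsilon_j=0$.

\emph{The construction.}
Start with $d_j=x_j$ and $\varepsilon_j=0$ for all $j$. Then $X_i\to0$ for all $i$. This is clear if $x_i=0$. If $x_i=1$, it follows by induction on $i$, since every factor of \eqref{eq:open} tends to $1$: if $z^i_l=1$ the factor equals $1$, and if $z^i_l=0$ then $x_l=0$ or $l<i$.

Now change the following parameters from $0$ to small positive values, one at a time. Each change comes with a set $A$.
\begin{enumerate}
\item The rates $d_j$ with $j\notin R$ and $x_j=0$, with $A=\{i\in C\mid T_i=0\}$.
\item The thresholds $\varepsilon_j$ with $j\notin R$, with $A=C$.
\item For each $j\in R$ in increasing order, first $d_j$ if $x_j=0$, and then $\varepsilon_j$, with $A=C\cup\{i\in R\mid i\leq j\}$.
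\end{enumerate}
We maintain the property that $e_i\to0$ for all $i\in A$. It holds initially. We show that it survives a sufficiently small change, and also each enlargement of $A$.

\emph{Changing a parameter.}
Let $\lambda_i=\delta$ for $i\in C$ and $\lambda_i=\delta M^i$ for $i\in R$, where $0<\delta\leq M^{-n}/2$. We claim that $\delta$ can be chosen, independently of the new value of the parameter, so that $\eta_{il}\leq\lambda_iV/(2n)$ for all $i\in A$ and $l\in J_i$ whenever $V\leq1$. If $l\in A$, then $e_l\leq\delta M^nV$, so it suffices to prove
\begin{equation}\label{eq:small}
\eta_{il}\leq M^{-n}e_l/(2n)\enspace.
\end{equation}
There are three cases. The bounds on $\eta_{il}$ come from \eqref{eq:hill}.
\begin{itemize}
\item[(i)] $w^i_l=T_l$ and $l\notin A$. Then $\varepsilon_l=0$. If $T_l=1$, then $h_{il}$ is the constant $1$. If $T_l=0$, then $l\in R$, $d_l=0$, $X_l=0$ and $\theta_{il}=1$. In both cases $\eta_{il}=0$.
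\item[(ii)] $w^i_l=T_l$ and $l\in A$. If $T_l=1$, then $X_l\geq1/2$ and $\eta_{il}\leq2\theta_0\kappa e_l$, which is \eqref{eq:small}. If $T_l=0$, then $\eta_{il}\leq2e_l^{k_{il}}$. Since $k_{il}>1$, this gives \eqref{eq:small} for small $\delta$.
\item[(iii)] $w^i_l\neq T_l$. Then $i\in R$ by the definition of $J_i$. By \eqref{eq:normal}, either $l\in C$, or $l\in R$ and $l<i$. Hence $l\in A$, $M\lambda_l\leq\lambda_i$, and $\varepsilon_l$ has already received its final positive value. If $T_l=1$, then $\eta_{il}\leq\kappa\lambda_lV\leq\lambda_iV/(2n)$. If $T_l=0$, then $\eta_{il}\leq2(e_l/\varepsilon_l)^{k_{il}}$, which gives \eqref{eq:small} for small $\delta$.
\end{itemize}
This proves the claim. Before the change, $V\to0$, so $V<1$ at some time. By continuity, this remains true after a sufficiently small change. After the change all rates in $A$ are positive, so \eqref{eq:close} and Lemma~\ref{lem:trap} with $q=1/2$ give $V\to0$ again.

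\emph{Enlarging $A$.}
Let $i$ be about to join $A$. If $T_i=0$, then $i\in R$ and $d_i=0$, so $e_i=0$. If $T_i=1$, then $d_i>0$. Each $l\in J_i$ outside the current set $A$ is as in case (i), so $\eta_{il}=0$. Each $l\in J_i$ inside it has $e_l\to0$ and $\theta_{il}>0$, so $\eta_{il}\to0$. By \eqref{eq:close}, $p_i\to T_i$, and hence $e_i\to0$.

At the end, all parameters are positive and $A=C\cup R$. Cases (ii) and (iii) remain valid, with a common $\delta$, for all thresholds and rates close to the final ones, after replacing the factor $2$ in the two power bounds by $3$. So convergence holds on an open set. \qed
\end{proof}

\begin{proposition}\label{pro:exponents}
Theorem~\ref{thm:exponents} fails if exponents equal to $1$ are allowed. Moreover, for each $\kappa\geq1$ there are a BN and a fixed point, MP-reachable from some $x$, to which no Hill refinement with all exponents at most $\kappa$ converges from $x$.
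\end{proposition}
\begin{proof}
Let $f_1=0$ and $f_2=x_1\vee x_2$. The fixed point $00$ is MP-reachable from $10$. If $k_{22}=1$, then $p_2\geq h_{22}(X_2)\geq X_2$, so $X_2$ is increasing. Since $\dot X_2(0)>0$, it does not tend to $0$.

For the second statement, let $c=e^{-2\kappa^2}/2$ and choose $N$ with $(1-c)^{N-2}\leq1/8$. Take components $0,\dots,N$. Let $f_j=x_0$ for $j\geq1$, and let $f_0=0$ if and only if $x_1=\dots=x_N$. The fixed point $0\cdots0$ is MP-reachable from $x=1\cdots1$. Suppose that $X\to0$, and rescale time so that $d_0=1$. With $v_j=h_{0j}(X_j)$,
\[
p_0=1-\prod_{j\geq1}v_j-\prod_{j\geq1}(1-v_j)\enspace.
\]
Extend $X_0$ by $1$ to negative times. Then $X_0(t+s)\geq e^{-s}X_0(t)$ for $s\geq0$, and
\[
X_j(t)=\int_0^\infty d_j\,e^{-d_j\sigma}\,h_{j0}(X_0(t-\sigma))\,d\sigma\qquad(j\geq1)\enspace.
\]
Every Hill function here satisfies $h(av)\geq a^\kappa h(v)$ for $a\in[0,1]$. Applying this twice gives $v_j(t+s)\geq e^{-\kappa^2s}v_j(t)$.

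Let $t_0$ be the last time at which $\prod_jv_j=1/8$, and let $t_1=t_0+2$. At least $N-2$ indices $j$ satisfy $v_j(t_0)\geq1/2$, and these satisfy $v_j\geq c$ on $[t_0,t_1]$. Hence $p_0\geq3/4$ on this interval, and $X_0(t_1)\geq\frac34(1-e^{-2})>1/2$. Let $t_2$ be the first time after $t_1$ at which $X_0=1/2$. On $[t_1,t_2]$ we have $p_j\geq2^{-\kappa}$ for $j\geq1$, so $X_j\geq\min\{X_j(t_1),2^{-\kappa}\}$. The same indices therefore satisfy $v_j\geq\min\{c,2^{-\kappa^2}\}=c$ on this interval. Thus $p_0(t_2)\geq3/4$ and $\dot X_0(t_2)>0$, which contradicts the choice of $t_2$. \qed
\end{proof}

\subsubsection{Minimality for arbitrary trajectories}
In \cite{CHKP}, Theorem~2 builds a refinement with $m=3$ for each trajectory, and Proposition~4 builds one with $m=2$ for each reachable pair $(x,y)$. Theorem~\ref{thm:uniform} removes the dependence on the trajectory and on $x$, respectively, and makes both refinements sign-preserving. Lemma~\ref{lem:nor} then shows that monotone refinements cannot realize every reachable pair.

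\begin{theorem}\label{thm:uniform}
Let $f$ be a BN.
\begin{enumerate}
\item There is one sign-preserving refinement $F$ with $m=3$ that reproduces every most permissive trajectory $x^0,\dots,x^\ell$ with $x^0\in\B^n$, in the following sense. A fully asynchronous trajectory of $F$ passes through configurations $u^0=3x^0,u^1,\dots,u^\ell$, in this order and possibly with repetitions. We have $u^t_j\geq2$ if and only if $x^t_j\in\{\up,1\}$. If step $t$ puts $j$ in state $\up$ (resp.\ $\dw$), then $F_j(u^{t-1})=1$ (resp.\ $-1$).
\item For each $y\in\B^n$, there is one sign-preserving refinement with $m=2$ such that, for all $x\in\B^n$, it has a trajectory from $2x$ to $2y$ if and only if $y\in\rho(x)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Declare each level of each component either \emph{rising} or \emph{falling}. Put $F_i(u)=\max_{\beta(u)}f_i$ if $u_i$ is rising, and $F_i(u)=\min_{\beta(u)}f_i-1$ if it is falling. This is a refinement. It is sign-preserving, since the maximum and the minimum inherit any monotonicity of $f_i$ in an argument $j\neq i$.

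1. Let levels $0,1$ be rising and levels $2,3$ be falling. If $j$ has not changed up to step $t$, put $u^t_j=3x^0_j$. Otherwise put $u^t_j=2$ if $x^t_j\in\{\up,1\}$, and $u^t_j=1$ if not. Then $\gamma(x^t)\subseteq\beta(u^t)$. If step $t$ puts $j$ in state $\up$, then $u^{t-1}_j\leq1$ and $F_j(u^{t-1})=1$. Moving $j$ from $0$ to $1$ only enlarges $\beta$, so $j$ can climb to level $2$. The case of $\dw$ is symmetric, and the other steps need no move.

2. Let level $0$ be rising and level $2$ be falling, and let level $1$ of $i$ be rising if and only if $y_i=1$. Given a most permissive trajectory from $x$ to $y\neq x$, move the components that change along it to level $1$, in the order of their first changes. Each move is justified by the configuration that justified that first change. For the resulting $u$, the set $\beta(u)$ contains all the sets $\gamma(\cdot)$ along the trajectory. The last dynamic state of each changed component $i$ points towards $y_i$, so $f_i$ takes the value $y_i$ on $\beta(u)$. One more step therefore leads to $2y$. The converse is completeness. \qed
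\end{proof}

A \emph{NOR network} on a digraph is the BN in which $f_i(x)=1$ if and only if $x_j=0$ for all in-neighbours $j$ of $i$. It is locally monotonic. We write $\mathbf1=1\cdots1$.

\begin{lemma}\label{lem:nor}
Let $f$ be a NOR network on a strongly connected digraph without loops, and let $x\neq\mathbf1$. If a monotone refinement has a trajectory from $mx$ to $m\mathbf1$, then $f$ has an asynchronous trajectory from $x$ to $\mathbf1$. Conversely, for every $m$, such a trajectory of $f$ gives one from $mx$ to $m\mathbf1$ in the threshold refinement with all $\theta_{ij}=m$.
\end{lemma}
\begin{proof}
Let $u$ be the configuration just before $m\mathbf1$ on the trajectory. If $i$ moves in the last step, then $F_i(u)=1$. So all in-neighbours of $i$ are below $m$ in $u$, and they move in that step too. By strong connectivity, $u=(m-1)\mathbf1$ and $F_i(u)=1$ for all $i$.

For $v\in\M^n$, define $b(v)\in\B^n$ by $b(v)_i=1\Leftrightarrow v_i=m$. If a step from $v$ takes $i$ from $m-1$ to $m$, then no in-neighbour of $i$ is at level $m$, so $f_i(b(v))=1$. Suppose that a step from $v$ takes $i$ from $m$ to $m-1$ although $f_i(b(v))=1$. Let $v'$ be $v$ with $v_i$ lowered to $m-1$. Then $v'_i=u_i$, and $v'_j\leq u_j$ for all in-neighbours $j$ of $i$. Sign preservation gives $F_i(v')\geq F_i(u)=1$. Since $F_i(v)=-1$ and $f_i$ ignores its $i$th argument, this contradicts monotonicity. Hence $b$ maps the trajectory to an asynchronous trajectory of $f$, up to repetitions.

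Conversely, if all thresholds are $m$, every component reads $b(v)$ in $v$. To imitate a step of $f$, first bring the components that must rise to level $m-1$, which leaves $b(v)$ unchanged, and then make the step. \qed
\end{proof}

\begin{example}\label{ex:cycle}
Let $f(x)=(\neg x_3,\neg x_1,\neg x_2)$. Its only trap space is $\B^3$, so $111\in\rho(100)$. The asynchronous dynamics from $100$ is a cycle that avoids $000$ and $111$. By Lemma~\ref{lem:nor}, no monotone refinement leads from $100$ to $111$, whatever its number of levels. Thus Theorem~\ref{thm:threshold} does not extend from attractors to their individual configurations.
\end{example}

\subsection{Computational complexity}

Local functions are given by formulas. For locally monotonic BNs, the direction of each influence is also given.

\subsubsection{Attractors}
Theorem~\ref{thm:main} turns questions about all thresholds, or all Hill parameters, into questions about $\trap x$. The next proposition gives their complexity. It also lowers the bound P$^{\text{NP}}$ of \cite[Theorem~3]{CHKP} to NP, which is a short consequence of a lemma proved there.

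\begin{proposition}
Deciding whether $y\in\rho(x)$ is NP-complete. Given a trap space $T$, deciding the equivalent conditions of Theorem~\ref{thm:main} is NP-complete in general, and in P for locally monotonic BNs.
\end{proposition}
\begin{proof}
By \cite[Lemma~1]{CHKP}, every $y\in\rho(x)$ is reached in at most $3n$ transitions. One can guess these transitions and the configurations that justify them, so both problems are in NP. For hardness, take a formula $\varphi(x_1,\dots,x_n)$, and let $f_j=1$ for $j\in[n]$ and $f_0=x_0\vee\varphi$. By Lemma~\ref{lem:order}, the fixed point $\mathbf1$ is MP-reachable from $0\cdots0$ if and only if $\varphi$ is satisfiable. If $f$ is locally monotonic, two evaluations give the extrema of $f_i$ on a hypercube, so the process of Lemma~\ref{lem:order} computes $\trap x$ in polynomial time. \qed
\end{proof}

\subsubsection{Reachability}
In view of Example~\ref{ex:cycle}, one may look for a semantics that is complete and minimal for monotone refinements on all pairs of configurations. Theorem~\ref{thm:pspace} shows that reachability in any such semantics is PSPACE-hard.

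\begin{theorem}\label{thm:pspace}
Let $\mathcal C$ be a class of monotone refinements that contains, for some $m$, all threshold refinements with levels $0,\dots,m$. Given $f$ and $x,y\in\B^n$, deciding whether some refinement of $f$ in $\mathcal C$ leads from $x$ to $y$ (scaled to its levels) is PSPACE-hard, even for NOR networks. For the class of all threshold refinements, the problem is PSPACE-complete.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:nor}, it suffices for hardness to treat the asynchronous reachability of $\mathbf1$ in NOR networks on strongly connected digraphs without loops. Take a deterministic Turing machine with a binary tape of polynomial length. We may assume that its head moves at every step and that it accepts in a unique pair (state, head position), different from the initial one.

\emph{A program that flips one bit at a time.}
Use one Boolean register for each tape cell, one register $c$ for each pair (state, position), and one register $c_b$ for each non-halting $c$ and each $b\in\B$. The \emph{control set} consists of the registers of the last two kinds that equal $1$. Initially it contains only the initial pair. Suppose that in $c$, on reading $b$, the machine writes $b'$ and passes to $c'\neq c$. Introduce five rules, in which ``cell'' is the cell scanned in $c$:
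\[
\begin{array}{l|l|l}
\text{control set}\ &\ \text{further condition}\ &\ \text{register flipped}\\\hline
\{c\}&\ \text{cell}=b&\ c_b\\
\{c,c_b\}&&\ c\\
\{c_b\}&\ \text{cell}=1-b'&\ \text{cell}\\
\{c_b\}&\ \text{cell}=b'&\ c'\\
\{c_b,c'\}&&\ c_b
\end{array}
\]
The guard of each rule is a conjunction of conditions of the form $v=b$, one of which concerns the flipped register. The guards are mutually exclusive, and the rules simulate the machine. So the accepting register $a$ becomes $1$ if and only if the machine accepts.

\emph{A NOR network.}
Take two components $(v,0)$ and $(v,1)$ for each register $v$, and one component for each rule. The in-neighbours of $(v,b)$ are $(v,1-b)$ and the rules that flip $v$ from $b$ to $1-b$. The in-neighbours of a rule are all the other rules, and $(v,1-b)$ for each condition $v=b$ of its guard. Encode a state of the program by setting $(v,b)$ to $1$ if and only if $v=b$, and all rule components to $0$.

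In such an encoding, only the enabled rule $r$, if there is one, can change. Suppose that it flips $v$ from $b$. Then $r$ rises, $(v,b)$ falls, $(v,1-b)$ rises, and $r$ falls. Each of these changes is the only one possible at its time, because $r$ holds all the other rules at $0$. The result encodes the next state. Hence the component $o=(a,0)$ can fall if and only if the machine accepts.

\emph{Reaching $\mathbf1$.}
Delete the components that have no path to $o$; they do not influence the others. Add two components $\alpha,\alpha'$, initially $0$, each of which has $o$ and the other one as in-neighbours. Make $\alpha$ an in-neighbour of every old component. The digraph is now strongly connected and has no loop. As long as $o$ equals $1$, the new components stay at $0$ and have no effect. So $\mathbf1$ is unreachable if the machine does not accept. If it accepts, $o$ falls, and $\alpha,\alpha'$ can then rise together. Every component now has an in-neighbour at $1$. One step leads to $0\cdots0$, and the next one to $\mathbf1$.

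\emph{Upper bound.}
We show that threshold refinements with $m=n$ suffice. In any threshold refinement, $\theta_{1j},\dots,\theta_{nj}$ cut the levels of $j$ into between $2$ and $n+1$ intervals, and $F$ depends only on the intervals occupied. Cut $\{0,\dots,n\}$ into the same number of intervals, so that the one containing $ny_j$ is a singleton, and transfer the thresholds. Any trajectory from $mx$ to $my$ can be imitated from $nx$, interval by interval: before each step, bring the components that are about to leave their intervals to the appropriate ends. The imitation ends in $ny$. We can therefore guess the thresholds, and then the trajectory step by step, in polynomial space. Savitch's theorem concludes the proof. \qed
\end{proof}

\section{Discussion}

Chatain et al.\ \cite{CHKP} proved completeness for multivalued and ODE refinements, and minimality for unrestricted multivalued refinements. They proposed the study of minimal semantics for smaller classes of refinements. For the reachability of attractors, Theorem~\ref{thm:main} shows that their semantics is already minimal for Hill refinements, and for every class of multivalued refinements that contains the three-level threshold ones. For individual configurations, Theorem~\ref{thm:pspace} shows that an exact semantics for monotone refinements loses the complexity gain of \cite{CHKP}. The complexity of recognizing the attractors themselves was settled by Moon, Lee and Paulev\'e \cite{MLP}.

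The closest discrete result is due to Naldi, Richard and Tonello \cite{NRT}. They pointed out that most permissive trajectories can contradict monotonicity, and they studied refinements with one threshold per influence. They showed that inserting intermediate components on the influences gives a semantics that contains the behaviours of these refinements and reaches every trap space inside $\trap x$; see also \cite{GPR}. Theorem~\ref{thm:threshold} shows that the threshold refinements themselves reach these trap spaces. Its scheme of first setting all components in motion and then settling them appears in \cite[Lemma~1]{CHKP} and in \cite{NRT}. It goes back to ternary simulation, which Brzozowski and Seger \cite{BS} proved exact for circuits with wire delays. The latches and acknowledgements in Theorem~\ref{thm:pspace} are standard devices of speed-independent circuit design \cite{Varshavsky}.

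Ben Boina et al.\ \cite{MRBM} look for thresholds that restore most permissive reachability of fixed points, by enumeration or by inspection of trajectories. If all components may be multivalued, Theorem~\ref{thm:threshold} provides explicit thresholds for each initial configuration. Proposition~\ref{pro:levels} shows that a whole basin cannot always be restored by one choice of thresholds.

On the continuous side, Haar and Kol\v{c}\'ak \cite{HK} proved that most permissive reachability equals limit reachability in a continuous Petri net, a non-deterministic model in which the firings are chosen freely. Cummins et al.\ \cite{DSGRN} embed monotone Boolean models into multilevel models related to steep ODEs, and exhibit dynamics that the Boolean models miss. We are not aware of an earlier minimality theorem for Hill-type ODEs. Theorems~\ref{thm:rates} and~\ref{thm:exponents} give convergence to the face of $T$, and say nothing about the motion of the free components inside it. Their parameters may span many orders of magnitude.

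Two questions remain open here. We have no upper bound matching Theorem~\ref{thm:pspace} for the class of all monotone refinements with unboundedly many levels. We also do not know whether one monotone refinement, not necessarily of threshold type, can always reach all MP-reachable attractors from all initial configurations.

\end{document}
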